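\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathbf A}
\newcommand{\cP}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A short proof of Ramanujan's Master theorem on root systems]
{A short proof of Ramanujan's Master theorem for the hypergeometric
Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

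\begin{abstract}
Ramanujan's Master theorem recovers the coefficients of an alternating power
series from the Mellin transform of its sum. \'Olafsson and Pasquale proved a
version in which the powers are replaced by the Jacobi polynomials of a root
system, and the Mellin transform by the hypergeometric Fourier transform. We
give a short and complete proof of their theorem, for every root system and
every positive multiplicity function. It computes a single residue, and it needs
neither a classification of singular hyperplanes nor the Schwartz space
isomorphism. It also shows that the integral in the interpolation formula
converges absolutely on the whole tube on which the formula is asserted.
\end{abstract}

\maketitle

\section*{Introduction}

In his quarterly reports of 1913, Ramanujan evaluated many definite integrals
by one rule: if $f(x)=\sum_{k\geq0}(-1)^ka(k)x^k$ for small $x$, then
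\begin{equation}\label{eq:classical}
\int_0^\infty x^{-\la-1}f(x)\,dx=-\frac{\pi}{\sin\pi\la}\,a(\la).
\end{equation}
Hardy \cite[Ch.~XI]{Hardy} turned the rule into a theorem. He assumed that $a$
is holomorphic for $\Re\la>-\delta$, where $0<\delta\leq1$, and bounded there by
$Ce^{-\cP\Re\la+\cA|\Im\la|}$ with $\cA<\pi$. His result has three parts. The
series converges for $0<x<e^{\cP}$. Its sum is given by an integral over a
vertical line, which continues it to all $x>0$. The continuation satisfies
\eqref{eq:classical} for $-\delta<\Re\la<0$.

Bertram \cite{Bertram} read \eqref{eq:classical} as a link between harmonic
analysis on the circle and on the half-line, and proved an analogue for dual
pairs of symmetric spaces of rank one. Ding, Gross and Richards \cite{DGR}
treated symmetric cones. \'Olafsson and Pasquale obtained the theorem first for
symmetric spaces of any rank \cite{OP12}, and then for root systems with
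arbitrary positive multiplicities \cite{OP13}. There are later versions for line
bundles \cite{PR} and for Sturm--Liouville operators \cite{KP}.

This paper is about the theorem of \cite{OP13}. There the power series becomes a
series of normalized Jacobi polynomials,
\[
f=\sum_{\mu\in P^+}(-1)^{|\mu|}\,d(\mu)\,a(\mu+\rho)\,F_{\mu+\rho},
\]
and the conclusion is that $f$ continues to a function whose hypergeometric
Fourier transform is $\sum_{w\in W}a(w\la)b(w\la)$. The function $b$ is an
explicit substitute for the cosecant in \eqref{eq:classical}. The precise
statement is Theorem~\ref{thm:main} below.

The only proof we know of is the original one. It develops the holomorphic
extension of Jacobi series, classifies the singular hyperplanes of
$b(\la)/(c(\la)c(-\la))$ in two tables, takes iterated residues, and applies the
$L^p$-Schwartz space isomorphism of \cite{NPP}. For several steps it refers to
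\cite{OP12}. We keep Hardy's plan, which is residues followed by Fourier
inversion. From \cite{OP12,OP13} we keep the coordinates given by the fundamental
weights, and the observation that symmetrization removes the poles of $b$ through
the origin. Three changes shorten the argument.

First, we work with the unsymmetrized integrand on one convex tube. This tube
contains all the contours of the theorem and reaches up to the point $\rho$. That
the integrand is holomorphic there can be read off from a quotient of gamma
functions of one variable. Its other singularities are never needed.

Second, on a contour close to $\rho$ the passage from the integral to the series
no longer involves the root system. It is Lindel\"of's classical formula for
alternating sums \cite{Lindelof}, which follows from one residue and a
telescoping sum.

Third, the Schwartz space theory is replaced by a single pointwise bound for the
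inverse transform, Lemma~\ref{lem:decay}. Its proof uses the cut-off device of
Anker \cite{Anker} in its simplest form, with no derivatives of hypergeometric
functions. The bound gives absolute convergence of the transform of $f$ on the
whole tube in the theorem. In \cite{OP13} the convergence is obtained on some
smaller tube, and the formula is then continued analytically.

No result of \cite{OP12} or \cite{OP13} is used. What we quote from
Heckman--Opdam theory is listed in Section~\ref{sec:prelim}, and all of it also
underlies the original proof. Section~\ref{sec:db} treats the functions $d$ and
$b$. The theorem is stated in Section~\ref{sec:statement}, where we also correct
a sign and, for exceptional multiplicities, the width of a tube in the statement
of \cite{OP13}. The proof is in Section~\ref{sec:proof}, and
Section~\ref{sec:example} contains an example.

\section{Notation and preliminaries}\label{sec:prelim}

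\subsection{Roots and weights}
Let $\fa$ be a Euclidean space of dimension $l$ and $\Sigma\subset\fa^*$ a root
system, possibly nonreduced, with Weyl group $W$. Fix a positive system
$\Sigma^+$ and a $W$-invariant function $\alpha\mapsto m_\alpha>0$ on $\Sigma$.
Put $m_\alpha=0$ for $\alpha\notin\Sigma$, and
$\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$. The roots $\beta$ with
$2\beta\notin\Sigma$ form a reduced root system $\Sigma_*$, with positive roots
$\Sigma_*^+$ and simple roots $\beta_1,\dots,\beta_l$. For $\la\in\fa_\C^*$ and
$\beta\in\Sigma_*$ write
\[
\la_\beta=\frac{\langle\la,\beta\rangle}{\langle\beta,\beta\rangle},\qquad
\la_j=\la_{\beta_j},\qquad
p_\beta=\frac{m_{\beta/2}}4+\frac12,\qquad
q_\beta=\frac{m_{\beta/2}}4+\frac{m_\beta}2 .
\]
(In \cite{OP13}, $q_\beta$ is called $\wt\rho_\beta$.) Then $\rho_j=q_{\beta_j}$.
For $\beta\in\Sigma_*^+$, the form $\la_\beta$ is a combination of
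$\la_1,\dots,\la_l$ with nonnegative coefficients. The polynomial
$\Pi(\la)=\prod_{\beta\in\Sigma_*^+}\la_\beta$ satisfies
$\Pi(w\la)=\det(w)\Pi(\la)$.

The fundamental weights $\omega_j$ are defined by $\la=\sum_j\la_j\omega_j$. Let
$P=\sum_j\Z\omega_j$ and $P^+=\sum_j\Z^+\omega_j$, where $\Z^+=\{0,1,\dots\}$,
and put $|\mu|=\sum_j\mu_j$ for $\mu\in P^+$. With $\Omega=\max_j\|\omega_j\|$
we have
\begin{equation}\label{eq:Omega}
\|\sigma\|\leq\Omega\sum_j|\sigma_j|\qquad(\sigma\in\fa^*).
\end{equation}
On $\sigma+i\fa^*$ we use the positive measure $d\la=dy_1\cdots dy_l$, where
$y_j=\Im\la_j$.

The complex torus $A_\C$ is the quotient of $\fa_\C$ by $2\pi i$ times the coroot
lattice of $\Sigma$, and $\exp$ is the quotient map. It contains $A=\exp\fa$ and
$T=\exp i\fa$. The exponentials $e^\nu$, $\nu\in P$, are functions on $A_\C$. We
write $f(H)$ for $f(\exp H)$, and thus identify $A$ with $\fa$.

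The letters $C$ and $N$ denote positive constants that may change from line to
line.

\subsection{The $c$-function}
Harish-Chandra's $c$-function is
\begin{equation}\label{eq:c}
c(\la)=c_0\prod_{\beta\in\Sigma_*^+}
\frac{\Gamma(\la_\beta)\,\Gamma(\la_\beta+\frac12)}
{\Gamma(\la_\beta+p_\beta)\,\Gamma(\la_\beta+q_\beta)},\qquad c(\rho)=1 .
\end{equation}
The function $c^*$ is obtained by replacing each $\Gamma(x)$ by $1/\Gamma(1-x)$,
with the normalization $c^*(-\rho)=1$. By the duplication formula these are the
functions $c$ and $c^*$ of \cite{OP13}. The product $c(\la)c(-\la)$ is
$W$-invariant and equals $|c(\la)|^2$ on $i\fa^*$. Stirling's formula gives, for
fixed $s$ and $t$,
\begin{equation}\label{eq:Stirling}
\Gamma(z+s)/\Gamma(z+t)=O(|z|^{s-t})\qquad(|z|\to\infty,\ |\arg z|\leq3\pi/4).
\end{equation}
In particular $|c(\la)|^{-2}$ is polynomially bounded on $i\fa^*$.

\subsection{Hypergeometric functions and Jacobi polynomials}
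Let $F_\la(H)$ be the hypergeometric function of Heckman and Opdam \cite{HS},
normalized by $F_\la(0)=1$. It is $W$-invariant in each variable. Put
$J(H)=\prod_{\alpha\in\Sigma^+}|2\sinh\alpha(H)|^{m_\alpha}$. We use three known
facts.

There is an $r>0$ such that $F_\la(H)$ is holomorphic in
$(\la,H)\in\fa_\C^*\times\{\|\Im H\|<r\}$ and satisfies there
\begin{equation}\label{eq:Opdam}
|F_\la(H)|\leq Ce^{\|\Re\la\|\|\Re H\|+\|\Im\la\|\|\Im H\|};
\end{equation}
see \cite[Theorem 3.15 and Proposition 6.1]{Opdam}.

For $H\in\fa$ and $\la\in\fa_\C^*$,
\begin{equation}\label{eq:Schapira}
|F_\la(H)|\leq F_0(H)\,e^{\max_{w\in W}\Re (w\la)(H)},\qquad
F_0(H)^2J(H)\leq C(1+\|H\|)^N;
\end{equation}
see \cite[Corollary 3.1 and Theorem 3.1]{Schapira}.

For $\mu\in P^+$, the function $F_{\mu+\rho}$ is the Jacobi polynomial of highest
weight $\mu$, normalized to be $1$ at the origin \cite[\S4.4]{HS}. Its
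coefficients are nonnegative \cite[\S11]{Macdonald}. So it is a convex
combination of exponentials $e^\nu$ with $\nu\in P$ and $\|\nu\|\leq\|\mu\|$, and
\begin{equation}\label{eq:Jacobi}
|F_{\mu+\rho}(H)|\leq e^{\|\mu\|\|\Re H\|}\qquad(H\in\fa_\C).
\end{equation}

\subsection{The hypergeometric Fourier transform}
For $W$-invariant functions $f,g$ on $\fa$ and $h$ on $i\fa^*$, put
\begin{gather*}
\cF f(\la)=\int_\fa f(H)F_{-\la}(H)J(H)\,dH,\qquad
\cI h(H)=\frac1{|W|}\int_{i\fa^*}h(\la)F_\la(H)\,\frac{d\la}{|c(\la)|^2},\\
\widehat g(\la)=\int_\fa g(X)e^{-\la(X)}\,dX .
\end{gather*}
For a suitable normalization of the Lebesgue measure $dH$, which we fix, Opdam
proved the following \cite[Theorems 8.6 and 9.13]{Opdam}. For the formulation
with convex sets see \cite[Theorem 4.2]{OP04}.

\smallskip
\emph{Paley--Wiener theorem.} If $g\in C_c^\infty(\fa)^W$ is supported in a
$W$-invariant compact convex set, then $\cI\widehat g$ is supported in the same
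set.

\smallskip
\emph{Plancherel theorem.} The transform $\cF$ extends from compactly supported
functions to a unitary map of $L^2(\fa,J\,dH)^W$ onto
$L^2(i\fa^*,|W|^{-1}|c|^{-2}d\la)^W$. On the integrable elements of the latter
space, its inverse is $\cI$.

\section{The functions $d$ and $b$}\label{sec:db}

Define meromorphic functions $d$, $\Delta$ and $b$ on $\fa_\C^*$ by
\begin{equation}\label{eq:defs}
d(\la-\rho)=\frac1{c(\la)c^*(-\la)},\qquad
\Delta(\la)=\frac{b(\la)}{c(\la)c(-\la)}
=d(\la-\rho)\prod_{j=1}^l\frac{-1}{2\sin\pi(\la_j-\rho_j)} .
\end{equation}
Both $d$ and $b$ are products of functions of one variable. By \eqref{eq:c},
there is a constant $C_d$ such that
\begin{equation}\label{eq:d}
d(\la-\rho)=C_d\prod_{\beta\in\Sigma_*^+}D_\beta(\la_\beta),\qquad
D_\beta(z)=z\,\Gamma(z+q_\beta)\,
\frac{\Gamma(z+p_\beta)}{\Gamma(z+1-p_\beta)}\cdot\frac1{\Gamma(z+1-q_\beta)} .
\end{equation}
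By $\Gamma(z)\Gamma(1-z)=\pi/\sin\pi z$, there is a constant $C_b$ such that
\begin{equation}\label{eq:b}
b(\la)=C_b\prod_{\beta\in\Sigma_*^+}
\frac{\sin\pi(\la_\beta-p_\beta)}{\sin2\pi\la_\beta}
\prod_{\beta\in\Sigma_*^+\setminus\{\beta_1,\dots,\beta_l\}}
\sin\pi(\la_\beta-q_\beta).
\end{equation}
Set
\begin{equation}\label{eq:L}
L_\beta=\begin{cases}q_\beta&\text{if }m_{\beta/2}\in2\Z,\\
\min(p_\beta,q_\beta)&\text{otherwise.}\end{cases}
\end{equation}
For $0<\delta\leq1$ we consider the tubes
\begin{align*}
T_\delta&=\{\la\in\fa_\C^*:|\Re\la_\beta|<\delta L_\beta
 \text{ for all }\beta\in\Sigma_*^+\},\\
T_\Pi&=\{\la\in\fa_\C^*:|\Re\la_\beta|<\tfrac12
 \text{ for all }\beta\in\Sigma_*^+\},
\end{align*}
which are $W$-invariant, and the open convex set
\[
V_\delta=\{\sigma\in\fa^*:\sigma_\beta>-\delta L_\beta
\text{ for all }\beta\in\Sigma_*^+,\ \ \sigma_j<\rho_j\text{ for all }j\}.
\]
Since $L_{\beta_j}\leq\rho_j$, we have $T_\delta\subset V_\delta+i\fa^*$.

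\begin{Lemma}\label{lem:db}
\textup{(a)} The function $d(\la-\rho)$ is holomorphic near the set
$\{\Re\la_j\geq0\text{ for all }j\}$ and polynomially bounded on it.

\textup{(b)} The function $\Delta$ is holomorphic on $V_1+i\fa^*$, and $\Pi b$ is
holomorphic on $T_\Pi$. When $\Re\la$ stays in a compact subset of the respective
tube, each of them is bounded by $C(1+\|\la\|)^Ne^{-\pi\sum_j|\Im\la_j|}$.
\end{Lemma}

\begin{proof}
If $m_{\beta/2}\in2\Z$, then $2p_\beta-1\in\Z^+$ and
$\Gamma(z+p_\beta)/\Gamma(z+1-p_\beta)$ is a polynomial. So in both cases of
\eqref{eq:L}, $D_\beta(z)$ is the product of $1/\Gamma(z+1-q_\beta)$ and a
function holomorphic for $\Re z>-L_\beta$. By \eqref{eq:Stirling}, $D_\beta$ is
polynomially bounded on every smaller closed half-plane. This proves (a).

The zeros of $1/\Gamma(z+1-\rho_j)$ cancel all the zeros of $\sin\pi(z-\rho_j)$
to the left of $\rho_j$. Hence $D_{\beta_j}(z)/\sin\pi(z-\rho_j)$ is holomorphic
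for $-L_{\beta_j}<\Re z<\rho_j$. On a closed substrip it is bounded by
$C(1+|z|)^Ne^{-\pi|\Im z|}$. This follows from $|\sin\pi z|\geq\sinh\pi|\Im z|$
when $|\Im z|\geq1$, and from continuity otherwise. Multiplying the factors gives
the claim for $\Delta$.

Likewise $z/\sin2\pi z$ is holomorphic for $|\Re z|<\frac12$, and bounded by
$C(1+|z|)e^{-2\pi|\Im z|}$ on closed substrips. In the numerator of \eqref{eq:b},
each simple root contributes one sine and every other root two. As
$|\sin\pi z|\leq e^{\pi|\Im z|}$, the claim for $\Pi b$ follows.
\end{proof}

\section{Statement of the Master theorem}\label{sec:statement}

Let $\cA<\pi$, $\cP>0$ and $0<\delta\leq1$. The \emph{Hardy class}
$\cH(\cA,\cP,\delta)$ is the space of holomorphic functions $a$ on
\[
\cH(\delta)=\{\la\in\fa_\C^*:\Re\la_\beta>-\delta q_\beta
\text{ for all }\beta\in\Sigma_*^+\}
\]
that satisfy there
\begin{equation}\label{eq:Hardy}
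|a(\la)|\leq C\prod_{j=1}^le^{-\cP\Re\la_j+\cA|\Im\la_j|}.
\end{equation}
Note that $T_\delta\subset V_\delta+i\fa^*\subset\cH(\delta)$.

\begin{Thm}[\'Olafsson--Pasquale {\cite[Theorem 5.1]{OP13}}]\label{thm:main}
Let $a\in\cH(\cA,\cP,\delta)$, and put $\wt a(\la)=\sum_{w\in W}a(w\la)b(w\la)$.
\begin{enumerate}
\item The series
\begin{equation}\label{eq:series}
f=\sum_{\mu\in P^+}(-1)^{|\mu|}\,d(\mu)\,a(\mu+\rho)\,F_{\mu+\rho}
\end{equation}
converges normally on compact subsets of the neighborhood
$\{\exp H:\|\Re H\|<\cP/\Omega\}$ of $T$ in $A_\C$. Its sum is holomorphic and
$W$-invariant.

\item For $\sigma\in T_\delta\cap\fa^*$ and $H\in\fa$ with $\|H\|<\cP/\Omega$,
\begin{equation}\label{eq:integral}
f(H)=\frac1{|W|}\int_{\sigma+i\fa^*}\wt a(\la)F_\la(H)\,
\frac{d\la}{c(\la)c(-\la)} .
\end{equation}
The integral converges uniformly on compact subsets of $A$ and does not depend on
$\sigma$. It extends to a $W$-invariant holomorphic function on a neighborhood of
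$A$ in $A_\C$.

\item The extension of $f$ to $A$ given by \eqref{eq:integral} satisfies
\begin{equation}\label{eq:norm}
\int_\fa|f(H)|^2J(H)\,dH=\frac1{|W|}\int_{i\fa^*}|\wt a(\la)|^2\,
\frac{d\la}{|c(\la)|^2}
\end{equation}
and
\begin{equation}\label{eq:master}
\int_\fa f(H)F_{-\la}(H)J(H)\,dH=\wt a(\la)\qquad(\la\in T_\delta\cap T_\Pi).
\end{equation}
The integral in \eqref{eq:master} converges in the $L^2$ sense on $i\fa^*$, and
absolutely at every point of $T_\delta\cap T_\Pi$. Both sides are $W$-invariant
holomorphic functions on this tube.
\end{enumerate}
\end{Thm}

\begin{Rem}\label{rem:corrections}
Besides the stronger convergence in (3), the statement differs in two details
from the arXiv version of \cite{OP13}.

(i) The constant in the definition of $b$ is printed there as $2^{-l}$. With a
positive measure $d\la$ it has to be $(-2)^{-l}$, as in \eqref{eq:defs}; see
Section~\ref{sec:example}.

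(ii) The numbers $L_\beta$ are defined there by a table. It agrees with
\eqref{eq:L} unless $m_{\beta/2}\notin2\Z$, $m_{\beta/2}+m_\beta$ is an odd
integer and $m_\beta<1$. In that case the table gives $L_\beta=p_\beta>q_\beta$.
The resulting tube is not contained in $\cH(\delta)$, so $\wt a$ is not defined on
all of it. Our $T_\delta$ is exactly the part of that tube on which all the
$a(w\la)$ are defined.
\end{Rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We need three lemmas. None of them involves the functions $a$, $b$ or $d$.

For an open convex set $V\subset\fa^*$, let $\cE(V)$ be the space of holomorphic
functions $u$ on $V+i\fa^*$ with the following property: for each compact
$K\subset V$ there are $C,\kappa>0$ such that
$|u(\la)|\leq Ce^{-\kappa\|\Im\la\|}$ on $K+i\fa^*$. This space is stable under
multiplication by polynomials. For $H\in\fa$ it is also stable under
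multiplication by $e^{\la(H)}$ and, by \eqref{eq:Opdam}, by $F_\la(H)$.

\begin{Lemma}\label{lem:E}
Let $u\in\cE(V)$.

\textup{(a)} The integral $\int_{\sigma+i\fa^*}u(\la)\,d\la$ does not depend on
$\sigma\in V$.

\textup{(b)} If $V$ is $W$-invariant, then
$\Pi(\la)^{-1}\sum_{w\in W}\det(w)\,u(w\la)$ belongs to $\cE(V)^W$.
\end{Lemma}

\begin{proof}
By Cauchy's theorem, applied in one coordinate at a time, the integral is locally
constant in $\sigma$. This gives (a).

The alternating sum in (b) lies in $\cE(V)$ and vanishes on every hyperplane
$\la_\beta=0$. We divide it by the factors of $\Pi$ one after the other; by
continuity, each quotient still vanishes on the remaining hyperplanes. So let
$v\in\cE(V)$ vanish where $\la_\beta=0$. Then $v/\la_\beta$ is holomorphic. Given
a compact $K\subset V$, choose $\varepsilon>0$ with
$K+[-2\varepsilon,2\varepsilon]\beta\subset V$. For $\Re\la\in K$ we have
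\[
|v(\la)/\la_\beta|\leq\varepsilon^{-1}\max_{|z|\leq2\varepsilon}|v(\la+z\beta)| .
\]
This is clear if $|\la_\beta|\geq\varepsilon$. Otherwise it follows from the
maximum principle, because $|(\la+z\beta)_\beta|=|\la_\beta+z|\geq\varepsilon$ for
$|z|=2\varepsilon$. Hence $v/\la_\beta\in\cE(V)$. The final quotient is
$W$-invariant since $\Pi$ is alternating.
\end{proof}

The next lemma is Lindel\"of's formula in $l$ variables.

\begin{Lemma}\label{lem:sum}
Let $0<\varepsilon<1$, $\eta>0$ and $B<\pi$. Suppose that $\varphi$ is holomorphic
near the set $\{z\in\C^l:\Re z_j\geq-\varepsilon\text{ for all }j\}$, and bounded
on it by $C\prod_je^{-\eta\Re z_j+B|\Im z_j|}$. Then
\[
\sum_{k\in(\Z^+)^l}(-1)^{k_1+\dots+k_l}\varphi(k)
=\int_{\R^l}\varphi(z)\prod_{j=1}^l\frac{-dy_j}{2\sin\pi z_j},
\qquad z_j=-\varepsilon+iy_j .
\]
\end{Lemma}

\begin{proof}
We have $|\sin\pi z|^{-1}\leq Ce^{-\pi|\Im z|}$ if $\Re z\in\Z-\varepsilon$ or
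$|\Im z|\geq1$. Let $l=1$, and for $k\in\Z^+$ put
\[
S(k)=-\int_{\Re z=-\varepsilon}\frac{\varphi(k+z)}{2\sin\pi z}\,dy=O(e^{-\eta k}),
\qquad y=\Im z .
\]
Since $\sin\pi(z-1)=-\sin\pi z$, the residue at $z=0$ gives
\[
S(k)+S(k+1)=\Big(\int_{\Re z=1-\varepsilon}-\int_{\Re z=-\varepsilon}\Big)
\frac{\varphi(k+z)}{2\sin\pi z}\,dy=\varphi(k).
\]
So $\sum_k(-1)^k\varphi(k)$ telescopes to $S(0)$. For $l>1$, replace the sums by
integrals one variable at a time. The bound on $\varphi$ is a product, so every
intermediate expression converges absolutely.
\end{proof}

\begin{Lemma}\label{lem:decay}
Let $U=-U$ be a bounded, open, convex, $W$-invariant neighborhood of $0$ in
$\fa^*$, and put $|H|_U=\sup_{\sigma\in U}\sigma(H)$. If $h\in\cE(U)^W$ and
$0<t<1$, then
\[
|\cI h(H)|\leq C\,F_0(H)\,e^{-t|H|_U}\qquad(H\in\fa).
\]
\end{Lemma}

\begin{proof}
On $i\fa^*$ we have $|F_\la|\leq F_0$, and $|c|^{-2}$ is polynomially bounded. So
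there is an $n$ such that
\begin{equation}\label{eq:trivial}
|\cI u(H)|\leq C\,F_0(H)\sup_{\la\in i\fa^*}(1+\|\la\|)^n|u(\la)|
\end{equation}
for all continuous $W$-invariant $u$ for which the supremum is finite. This
settles the case $|H|_U\leq1$.

Put $\theta=t^{1/3}$ and $g(X)=\int_{i\fa^*}h(\la)e^{\la(X)}\,d\la$. The function
$g$ is smooth and $W$-invariant. Differentiate under the integral sign, and use
Lemma~\ref{lem:E}(a) to move the contour to $\sigma+i\fa^*$, where $\sigma$ is a
point of the compact set $\theta\overline U\subset U$ with
$\sigma(X)=-\theta|X|_U$. This shows that each derivative of $g$ is
$O(e^{-\theta|X|_U})$. After multiplying $g$ by a constant, Euclidean Fourier
inversion gives $h=\widehat g$ on $i\fa^*$.

Fix $\chi\in C_c^\infty(\fa)^W$ that equals $1$ for $|X|_U\leq\theta$ and is
supported in $\{|X|_U<1\}$. Let $R=|H|_U\geq1$, and put
$g_R(X)=(1-\chi(X/R))g(X)$. The smooth function $g-g_R$ is supported in a closed
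$|\cdot|_U$-ball of radius less than $R$. By the Paley--Wiener theorem,
\[
\cI h(H)=\cI\widehat{g_R}(H).
\]
Each derivative of $g_R$ vanishes for $|X|_U<\theta R$. Elsewhere it is bounded,
with $C$ independent of $R$, by
\[
Ce^{-\theta|X|_U}\leq Ce^{-tR}\,e^{-(\theta-\theta^2)|X|_U}.
\]
So its $L^1$ norm is $O(e^{-tR})$, and therefore
$(1+\|\la\|)^n|\widehat{g_R}(\la)|\leq Ce^{-tR}$ on $i\fa^*$. Now apply
\eqref{eq:trivial} to $u=\widehat{g_R}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By Lemma~\ref{lem:db}(a), \eqref{eq:Hardy}, \eqref{eq:Jacobi} and
\eqref{eq:Omega}, the term of index $\mu$ in \eqref{eq:series} is bounded at
$\exp H$ by
\[
C(1+|\mu|)^Ne^{-(\cP-\Omega\|\Re H\|)|\mu|}.
\]
This gives the normal convergence. Each term is holomorphic and $W$-invariant on
$A_\C$.

\smallskip
(2) Since $\cA<\pi$, Lemma~\ref{lem:db}(b) and \eqref{eq:Hardy} show that
$a\Delta\in\cE(V_\delta)$. By Lemma~\ref{lem:E}(a), for $H\in\fa$ the integral
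\[
\Phi(H)=\int_{\sigma+i\fa^*}a(\la)\Delta(\la)F_\la(H)\,d\la
\]
does not depend on $\sigma\in V_\delta$. For a fixed $\sigma$ we have
$|a\Delta|\leq Ce^{-\kappa\|\Im\la\|}$ on the contour. So by \eqref{eq:Opdam} the
integral converges uniformly on compact subsets of
$\{H\in\fa_\C:\|\Im H\|<\min(r,\kappa)\}$. It defines a $W$-invariant holomorphic
function there, and $\exp$ is injective on a sufficiently thin tube of this form.

As $c(\la)c(-\la)$ is $W$-invariant,
\[
\frac{\wt a(\la)}{c(\la)c(-\la)}=\sum_{w\in W}(a\Delta)(w\la),
\]
and the right side is holomorphic on $T_\delta$. If $\sigma\in T_\delta\cap\fa^*$,
then $w\sigma\in V_\delta$ for all $w$. Since $F_{w\la}=F_\la$, a change of
variables shows that each of the $|W|$ terms contributes $\Phi(H)/|W|$ to the
right side of \eqref{eq:integral}. That side therefore equals $\Phi(H)$ and has
the stated properties.

It remains to show that $\Phi(H)=f(H)$ for $\|H\|<\cP/\Omega$. Take
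$0<\varepsilon<\min(1,\rho_1,\dots,\rho_l)$. The point
$\sigma=\rho-\varepsilon\sum_j\omega_j$ has coordinates $0<\sigma_j<\rho_j$, so it
lies in $V_\delta$. Put
\[
\varphi(z)=a(z+\rho)\,d(z)\,F_{z+\rho}(H),\qquad z=\textstyle\sum_jz_j\omega_j .
\]
By Lemma~\ref{lem:db}(a), \eqref{eq:Hardy}, \eqref{eq:Opdam} and \eqref{eq:Omega},
$\varphi$ is holomorphic near $\{\Re z_j\geq-\varepsilon\text{ for all }j\}$ and
satisfies there
\[
|\varphi(z)|\leq C\prod_j(1+|z_j|)^Ne^{-(\cP-\Omega\|H\|)\Re z_j+\cA|\Im z_j|}.
\]
So Lemma~\ref{lem:sum} applies, with any $0<\eta<\cP-\Omega\|H\|$ and $\cA<B<\pi$.
The sum in that lemma is $f(H)$. By \eqref{eq:defs}, the integral is $\Phi(H)$
computed on $\sigma+i\fa^*$.

\smallskip
(3) Let $U=T_\delta\cap T_\Pi\cap\fa^*$. This set satisfies the hypotheses of
Lemma~\ref{lem:decay}. By Lemma~\ref{lem:db}(b) and \eqref{eq:Hardy}, the function
$u=\Pi ab$ belongs to $\cE(U)$. Since
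$\wt a(\la)=\Pi(\la)^{-1}\sum_w\det(w)u(w\la)$, Lemma~\ref{lem:E}(b) gives
$\wt a\in\cE(U)^W$. By (2) with $\sigma=0$, the extension of $f$ is $\cI\wt a$.

Let $0<s<t<1$ and $\Re\la\in sU$. Lemma~\ref{lem:decay} and \eqref{eq:Schapira}
yield
\[
|f(H)F_{-\la}(H)|\,J(H)\leq C(1+\|H\|)^Ne^{-(t-s)|H|_U},
\]
with $C$ independent of $\la$. As $s<1$ is arbitrary, the integral $\cF f(\la)$
converges absolutely on $U+i\fa^*=T_\delta\cap T_\Pi$. It is holomorphic and
$W$-invariant there.

Finally, $\wt a$ is integrable and square integrable for $|c|^{-2}d\la$. By the
Plancherel theorem, $f=\cI\wt a$ is square integrable, satisfies \eqref{eq:norm},
and has $L^2$-transform $\wt a$. So the integrals in \eqref{eq:master} taken over
$\|H\|\leq R$ converge to $\wt a$ in $L^2$ as $R\to\infty$. They also converge
pointwise to $\cF f$. The holomorphic functions $\cF f$ and $\wt a$ thus agree on
$i\fa^*$, and hence on all of $U+i\fa^*$.
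\end{proof}

\section{An example}\label{sec:example}

The following case, also treated in \cite[\S7]{OP13}, checks the normalizations.
Let $\Sigma=\{\pm\beta\}$ and $m_\beta=2$. Identify $\la$ with $\la_\beta$, and
put $x=\beta(H)$. Then $\rho=1$ and
\[
F_\la(H)=\frac{\sinh\la x}{\la\sinh x},\qquad c(\la)=\frac1\la,\qquad
d(\la-\rho)=\la^2,\qquad b(\la)=\frac{-1}{2\sin\pi\la}.
\]
For $a(\la)=e^{-\cP\la}$ we obtain $\wt a(\la)=\sinh(\cP\la)/\sin\pi\la$ and
\[
f(H)=\sum_{k\geq1}(-1)^{k-1}k\,e^{-\cP k}\,\frac{\sinh kx}{\sinh x}
=\frac{\sinh\cP}{2(\cosh\cP+\cosh x)^2}.
\]
At $H=0$ and $\sigma=0$, formula \eqref{eq:integral} reads
\[
\frac{\sinh\cP}{(1+\cosh\cP)^2}
=\int_{-\infty}^\infty\frac{\sin\cP y}{\sinh\pi y}\,y^2\,dy .
\]
This is also what one gets by differentiating twice the classical identity
$\int_\R\sin(\cP y)/\sinh(\pi y)\,dy=\tanh(\cP/2)$. With the constant $2^{-l}$ in
the definition of $b$, the two sides would have opposite signs, as noted in
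Remark~\ref{rem:corrections}(i).

\end{document}
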